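\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}

\begin{document}

\title[Morphisms of degree 1 over $E(5,10)$.]
{A short proof of the classification of degree 1 morphisms of Verma modules over $E(5,10)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rudakov's theorem that the morphisms of degree 1
between generalized Verma modules over $E(5,10)$ form three series.
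A single identity shows both that the three series exist and that there are no
others. The same method yields Rudakov's two series of morphisms of degree 4.
\end{abstract}
\maketitle

\section{Introduction.}

This note is about the three series $\triangledown_A$, $\triangledown_B$,
$\triangledown_C$ of morphisms of Verma modules over $E(5,10)$ found by Kac and
Rudakov \cite{KR}. Rudakov \cite[Theorem 4.9]{R} showed that they exhaust the
morphisms of degree 1, by examining the ten coefficients of a singular vector in
turn. Cantarini and Caselli \cite{CC} gave another proof, and also settled degrees
2 and 3, working with leading terms and dual morphisms. In both papers the
existence of the three series is a separate verification, made series by series
with the help of quadratic relations of Pl\"ucker type. Computer calculations in low
degrees appear in \cite{GLS}. The classification in all degrees is due to
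Cantarini, Caselli and Kac \cite{CCK2}, who build on \cite{R} and \cite{CC}.

We obtain existence and completeness together. A highest weight vector
of degree 1 turns out to be singular as soon as it is killed by one two-dimensional
weight space of $\fg_1$. The action of that space is given by formula
\eqref{eq:key}, which is the same for all ten possible leading terms. It vanishes
exactly when a sum of three non-increasing functions is constant, and the three
series can be read off from this. No Pl\"ucker relations, duality or elimination
of cases are needed.

In the last section we apply the method to the morphisms of degree 4 of
\cite[Theorem 5.1]{R}. For the second of these two series \cite{R} leaves a long
computation to the reader; its existence also follows from that of the first by
the duality theorem of \cite{CCK1}. Here both series come from Schur's lemma.

\section{Verma modules.}

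Let $L=\bigoplus_{j\in\ZZ}\fg_j$ be a graded complex Lie superalgebra with
finite-dimensional components, and let $L_-$, $L_+$ be its negative and positive
parts. Assume that $\fg_0$ is a semisimple Lie algebra and that $\fg_1$ generates
$L_+$. Fix a Cartan subalgebra of $\fg_0$ and a system of positive roots, and let
$\fn$ be the span of the positive root vectors. For a dominant integral weight
$\mu$ let $F(\mu)$ be the irreducible $\fg_0$-module with highest weight vector
$v_\mu$. With $L_+$ acting on $F(\mu)$ by zero, the \emph{Verma module} is
\[
M(\mu)=U(L)\otimes_{U(\fg_0+L_+)}F(\mu)=\bigoplus_{k\ge0}U_k\otimes F(\mu),
\]
where $U_k$ is the component of degree $-k$ of $U(L_-)$, with the adjoint action
of $\fg_0$.

A \emph{morphism} is a linear map commuting with $L$; no condition on its parity
is imposed. By the universal property of induction, a morphism
$M(\la)\to M(\mu)$ is the same as a $\fg_0$-map $F(\la)\to M(\mu)$ whose image is
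killed by $\fg_1$. It has \emph{degree} $k$ if this image lies in
$U_k\otimes F(\mu)$.

Let $\xi$ be the linear form on $F(\mu)$ that equals $1$ on $v_\mu$ and vanishes on
the other weight spaces. The \emph{leading coefficient} is the map
\[
\pi=1\otimes\xi:\ U_k\otimes F(\mu)\longrightarrow U_k .
\]
The next lemma is a form of \cite[Proposition 3.8]{CC}.

\begin{Lemma}\label{lem}
If $N\subset U_k\otimes F(\mu)$ is a non-zero $\fn$-stable subspace, then
$\pi(N)\neq0$.
\end{Lemma}

\begin{proof}
Let $N'\subset F(\mu)$ be the smallest subspace with $N\subset U_k\otimes N'$.
For $e\in\fn$ and $w\in N$ we have
$(1\otimes e)w=ew-(\operatorname{ad}e\otimes1)w\in U_k\otimes N'$.
So $N'$ is $\fn$-stable. Being non-zero, it contains a non-zero vector killed by
$\fn$, hence contains $v_\mu$. Thus $\xi(N')\ne0$, that is, $\pi(N)\neq 0$.
\end{proof}

\begin{Proposition}\label{prop}
Let $\Phi:F(\la)\to U_k\otimes F(\mu)$ be a $\fg_0$-map, $k\geq1$, and let
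$w=\Phi(v_\la)$.

$(a)$ The element $\pi(w)$ has weight $\la-\mu$, and it is zero only if $\Phi=0$.

$(b)$ The map $\Phi$ defines a morphism if and only if $\pi(yw)=0$ for all
$y\in\fg_1$.
\end{Proposition}

\begin{proof}
For $(a)$ note that $\pi$ lowers weights by $\mu$, and apply the lemma to $\CC w$.
For $(b)$, the vectors killed by $\fg_1$ form a $\fg_0$-submodule, so $\Phi$
defines a morphism if and only if $\fg_1w=0$. The subspace
$\fg_1w\subset U_{k-1}\otimes F(\mu)$ is $\fn$-stable, because $eyw=[e,y]w$ for
$e\in\fn$. Apply the lemma to it.
\end{proof}

\section{Lie superalgebra $E(5,10)$.}

From now on $L=E(5,10)$; see \cite{K}, \cite{CK} for the facts in this paragraph.
Its even elements are the vector fields of divergence zero in $x_1,\dots,x_5$, and its
odd elements are the closed 2-forms. We take polynomial coefficients, since
completion affects neither the Verma modules nor their morphisms. Vector fields
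act by the Lie derivative. With $d_{ij}=dx_i\wedge dx_j$, the bracket of two forms
is computed from
\begin{equation}\label{eq:br}
[f\,d_{jk},\,g\,d_{\ell m}]=\sgn(ijk\ell m)\,fg\,\partial_i ,
\end{equation}
where $i$ is the fifth index; the right side is zero if $j,k,\ell,m$ are not
distinct. In the standard grading $L_-=\fg_{-2}\oplus\fg_{-1}$, where
$\fg_{-1}=\langle d_{ij}\rangle$ and
$\fg_{-2}=\langle\partial_i\rangle=[\fg_{-1},\fg_{-1}]$. The component
$\fg_0\simeq s\ell_5$ is formed by the linear vector fields of trace zero. The
component $\fg_1$ is formed by the closed linear combinations of the $x_id_{jk}$,
and it generates $L_+$.

Put $E_{ij}=x_i\partial_j$ and $\fn=\langle E_{ij}\mid i<j\rangle$. Then
\[
[E_{ij},d_{k\ell}]=\delta_{jk}\,d_{i\ell}+\delta_{j\ell}\,d_{ki}.
\]
Let $\ep_i$ be the weight of $x_i$. The only linear relation among these weights is
$\sum\ep_i=0$. A weight $\mu=\sum\mu_i\ep_i$, $\mu_i\in\ZZ$, is dominant when
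$\mu_1\ge\dots\ge\mu_5$. As in \cite{R}, we also denote it by the quadruple
$(\mu_1-\mu_2,\dots,\mu_4-\mu_5)$.

\section{Morphisms of degree 1.}

We first recall the operators of \cite{KR}. Let $z_i$ and $x_{ij}=-x_{ji}$ be the
standard bases of $\CC^5$ and $\Lambda^2\CC^5$, with dual bases $z_i^*$ and
$x_{ij}^*$. The monomials
\[
z_1^m x_{12}^n\in\CC[z_i,x_{ij}],\qquad
z_1^m (z_5^*)^n\in\CC[z_i,z_i^*],\qquad
(x_{45}^*)^m (z_5^*)^n\in\CC[x_{ij}^*,z_i^*]
\]
generate $F(m,n,0,0)$, $F(m,0,0,n)$ and $F(0,0,m,n)$. Each of these modules is the
highest component of the space of polynomials of bidegree $(m,n)$. Let $\pr$
denote the $\fg_0$-projection onto that component, and put
\[
\triangledown_X=\sum_{i<j}d_{ij}\otimes\pr\theta^X_{ij},\qquad
\theta^A_{ij}=\frac{\partial}{\partial x_{ij}},\quad
\theta^B_{ij}=z_i^*\frac{\partial}{\partial z_j}-z_j^*\frac{\partial}{\partial z_i},\quad
\theta^C_{ij}=x_{ij}^* .
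\]
The $\theta^X_{ij}$ transform as the basis dual to the $d_{ij}$. So for $m,n\ge0$
we have $\fg_0$-maps $\triangledown_X:F(\la)\to\fg_{-1}\otimes F(\mu)$ with the
following weights:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
X&\la&\mu&\la-\mu\\ \hline
A&(m,n+1,0,0)&(m,n,0,0)&\ep_1+\ep_2\\
B&(m+1,0,0,n)&(m,0,0,n+1)&\ep_1+\ep_5\\
C&(0,0,m,n)&(0,0,m+1,n)&\ep_4+\ep_5
\end{array}
\end{equation}
These maps are non-zero, because $\theta^A_{12}$, $\theta^B_{15}$, $\theta^C_{45}$
take the monomial $v_\la$ to a non-zero multiple of the monomial $v_\mu$. Nothing
else about them will be used.

\begin{Theorem}[\cite{KR}, {\cite[Theorem 4.9]{R}}]\label{th:1}
For all $m,n\geq0$ the maps $\triangledown_A$, $\triangledown_B$, $\triangledown_C$
in \eqref{eq:table} define morphisms $M(\la)\to M(\mu)$ of degree $1$. Conversely,
for arbitrary dominant $\la,\mu$, every non-zero morphism $M(\la)\to M(\mu)$ of
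degree $1$ is a scalar multiple of one of these.
\end{Theorem}

\begin{proof}
Let $\Phi:F(\la)\to\fg_{-1}\otimes F(\mu)$ be any non-zero $\fg_0$-map. We shall
determine when it defines a morphism. Write
\[
w=\Phi(v_\la)=\sum_{i<j}d_{ij}\otimes v_{ij},\qquad v_{ji}=-v_{ij},
\]
so that $v_{ij}$ has weight $\la-\ep_i-\ep_j$. The ten weights of $\fg_{-1}$ are
distinct. By Proposition~\ref{prop}$(a)$ there is therefore a unique pair $a<b$ with
$\la-\mu=\ep_a+\ep_b$, and $\Phi$ is determined by $\la,\mu$ up to a scalar. We
normalize it by $v_{ab}=v_\mu$.

Let $I=\{1,\dots,5\}\setminus\{a,b\}$, and let $\chi_{i<j}$ be $1$ if $i<j$ and $0$
otherwise. For $c\in I$ we have
\begin{equation}\label{eq:raise}
E_{ca}v_{bc}=\chi_{c<a}\,v_\mu,\qquad E_{cb}v_{ca}=\chi_{c<b}\,v_\mu .
\end{equation}
Indeed, if $c>a$, then $v_{bc}=0$, as its weight $\mu+\ep_a-\ep_c$ is higher than
$\mu$. If $c<a$, then $E_{ca}w=0$, and the coefficient of $d_{bc}$ in $E_{ca}w$ is
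$E_{ca}v_{bc}-v_{ab}$. The second equality follows in the same way, from the
weight of $v_{ca}$ and the coefficient of $d_{ca}$ in $E_{cb}w$.

For a weight vector $y\in\fg_1$ the number $\pi(yw)$ vanishes unless $y$ has weight
$\mu-\la=\sum_{c\in I}\ep_c$. Write $I=\{p,q,r\}$ so that $\sgn(pqrab)=1$. The
elements of $\fg_1$ of this weight are
\[
y=\gamma_p\,x_pd_{qr}+\gamma_q\,x_qd_{rp}+\gamma_r\,x_rd_{pq},
\qquad \gamma_p+\gamma_q+\gamma_r=0,
\]
the last equation being the condition that $y$ is closed. By \eqref{eq:br}, for
$c,c'\in I$,
\[
[y,d_{ab}]=\sum_{i\in I}\gamma_iE_{ii},\quad
[y,d_{bc}]=\gamma_cE_{ca},\quad
[y,d_{ca}]=\gamma_cE_{cb},\quad
[y,d_{cc'}]=0 .
\]
Since $yw=\sum_{i<j}[y,d_{ij}]\,v_{ij}$, we get from \eqref{eq:raise}
\begin{equation}\label{eq:key}
yw=\sum_{c\in I}\gamma_c\,\bigl(\mu_c+\chi_{c<a}+\chi_{c<b}\bigr)\,v_\mu .
\end{equation}
So, by Proposition~\ref{prop}$(b)$, the map $\Phi$ defines a morphism if and only if
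$\mu_c+\chi_{c<a}+\chi_{c<b}$ does not depend on $c\in I$.

Each of the three summands is a non-increasing function of $c$. Hence their sum is
constant on $I$ if and only if each of them is. For the last two this says that
neither $a$ nor $b$ lies between two elements of $I$. The condition is thus:
\begin{center}
\emph{$I$ consists of three consecutive integers, and $\mu_c$ is constant on $I$.}
\end{center}
The dominant pairs $\mu$, $\la=\mu+\ep_a+\ep_b$ that satisfy it with
$I=\{3,4,5\}$, $\{2,3,4\}$, $\{1,2,3\}$ are exactly the rows $A$, $B$, $C$ of
\eqref{eq:table}. So $\Phi$ defines a morphism if and only if $(\la,\mu)$ is in the
table. This applies in particular to $\Phi=\triangledown_X$, and both assertions
follow because $\la,\mu$ determine $\Phi$ up to a scalar.
\end{proof}

\begin{remark}
In \cite[Theorem 4.9(c)]{R} the target of $\triangledown_C$ is misprinted.
Multiplication by $x^*_{ij}$ raises the third entry of the highest weight, not the
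fourth. Row $C$ agrees with Figure~1 of \cite{R} and with \cite[Example 4.4]{CC}.
\end{remark}

\begin{remark}
As necessary conditions, linear equations on $\mu$ like those coming from
\eqref{eq:key} are not new. Rudakov derives them for individual pairs $(a,b)$ by
applying a raising operator to the equations of a singular vector; compare also
\cite[Section 8]{CC}. Testing a vector against the opposite weight space is familiar
from the Shapovalov form and from Kac's atypicality condition for $g\ell(m|n)$.
What shortens the proof is that this test makes the equations sufficient as well,
and that monotonicity solves them for all pairs at once.
\end{remark}

\section{Morphisms of degree 4.}

The following operators were introduced in \cite[Section 5]{R}. The elements
$d_{12},\dots,d_{15}$ generate an exterior algebra in $U(L_-)$, and $\fn$ acts on
their span by nilpotent operators. Hence $d_{12}d_{13}d_{14}d_{15}$ is a highest
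weight vector of weight $3\ep_1$, and it generates a copy of $S^3\CC^5$ in $U_4$.
Let $\{u_\alpha\}$ be the basis of this copy dual to the monomial basis
$\{(z^*)^\alpha\}$ of $S^3\CC^{5*}$. For $n\ge0$ we obtain non-zero $\fg_0$-maps
\begin{align*}
t_{AB}&=\sum u_\alpha\otimes(\partial/\partial z)^\alpha:\
F(n+3,0,0,0)\to U_4\otimes F(n,0,0,0),\\
t_{BC}&=\sum u_\alpha\otimes(z^*)^\alpha:\
F(0,0,0,n)\to U_4\otimes F(0,0,0,n+3).
\end{align*}

\begin{Theorem}[{\cite[Theorem 5.1]{R}}]\label{th:4}
For every $n\ge0$ the maps $t_{AB}$ and $t_{BC}$ define morphisms of degree $4$.
\end{Theorem}

\begin{proof}
Let $\Phi:F(\la)\to U_4\otimes F(\mu)$ be either map and let $w=\Phi(v_\la)$. By
Proposition~\ref{prop}$(b)$ we must show that
\[
f:\fg_1\to U_3,\qquad f(y)=\pi(yw),
\]
is zero. Put $r=1$ for $t_{AB}$ and $r=5$ for $t_{BC}$, so that $\la-\mu=3\ep_r$.
Let $\fs\simeq s\ell_4$ be the subalgebra of $\fg_0$ in the four variables other
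than $x_r$. The vectors $v_\la$ and $v_\mu$ are powers of one variable, $z_1$ or
$z_5^*$. The algebra $\fs$ kills this variable and preserves the degree in it.
Therefore $\fs w=0$ and $\xi(\fs F(\mu))=0$, and so $f$ commutes with $\fs$.

Now consider $h=5E_{rr}-\sum_iE_{ii}\in\fg_0$. We have $\ep_r(h)=4$ and
$\ep_i(h)=-1$ for $i\ne r$, so $f$ raises the eigenvalues of $h$ by $12$.
The least eigenvalue of $h$ on $\fg_1$ is $-3$, and its eigenspace $P$ consists of
the forms that do not involve the index $r$. The space $U_3$ is spanned by products
of three $d_{ij}$. So the greatest eigenvalue on $U_3$ is $9$, and its eigenspace is
the $4$-dimensional space $Q=\langle d_{ri}d_{rj}d_{rk}\rangle$. It follows that $f$
kills all eigenspaces other than $P$, and maps $P$ to $Q$. But
\[
P=\ker\bigl(\CC^4\otimes\Lambda^2\CC^4\to\Lambda^3\CC^4\bigr)
\]
is an irreducible $s\ell_4$-module of dimension $20$ \cite[\S15.2]{FH}. Hence
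$f(P)=0$ too.
\end{proof}

\begin{thebibliography}{CCK2}

\bibitem[CC]{CC} N.~Cantarini, F.~Caselli,
\emph{Low degree morphisms of $E(5,10)$-generalized Verma modules},
Algebr. Represent. Theory \textbf{23} (2020), 2131--2165; arXiv:1903.11438.

\bibitem[CCK1]{CCK1} N.~Cantarini, F.~Caselli, V.~G.~Kac,
\emph{Lie conformal superalgebras and duality of modules over linearly compact Lie
superalgebras}, Adv. Math. \textbf{378} (2021), 107523.

\bibitem[CCK2]{CCK2} N.~Cantarini, F.~Caselli, V.~G.~Kac,
\emph{Classification of degenerate Verma modules for $E(5,10)$},
Comm. Math. Phys. \textbf{385} (2021), 963--1005; arXiv:2008.00721.

\bibitem[CK]{CK} S.-J.~Cheng, V.~G.~Kac,
\emph{Structure of some $\ZZ$-graded Lie superalgebras of vector fields},
Transform. Groups \textbf{4} (1999), 219--272.

\bibitem[FH]{FH} W.~Fulton, J.~Harris,
\emph{Representation theory. A first course},
Graduate Texts in Mathematics 129, Springer, 1991.

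\bibitem[GLS]{GLS} P.~Grozman, D.~Leites, I.~Shchepochkina,
\emph{Invariant operators on supermanifolds and Standard Models},
arXiv:math/0202193.

\bibitem[K]{K} V.~G.~Kac,
\emph{Classification of infinite-dimensional simple linearly compact Lie
superalgebras}, Adv. Math. \textbf{139} (1998), 1--55.

\bibitem[KR]{KR} V.~G.~Kac, A.~Rudakov,
\emph{Complexes of modules over exceptional Lie superalgebras $E(3,8)$ and
$E(5,10)$}, Int. Math. Res. Not. 2002, no.~19, 1007--1025; arXiv:math-ph/0112022.

\bibitem[R]{R} A.~Rudakov,
\emph{Morphisms of Verma modules over exceptional Lie superalgebra $E(5,10)$},
arXiv:1003.1369.

\end{thebibliography}

\end{document}
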